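\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\title{Solution operators for convolution equations on convex sets with a mixed structure: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\CC{\mathbb C}
\def\cA{\mathcal A}
\def\hm{\widehat\mu}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Melikhov and Khanina on continuous linear right
inverses of surjective convolution operators, for germs of analytic functions on a plane convex
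set that contains a compact part of its boundary. The auxiliary entire functions are built from
Laurent coefficients of $e^{z\chi(s)}$, where $\chi$ is a conformal map. A projection onto the
kernel of the operator is then written as a sum of residues.

\medskip

{\bf Keywords:} convolution equation, germs of analytic functions,
continuous linear right inverse, conformal map
\end{abstract}

\section{Introduction}

The subject of this paper is the main theorem of S.\,N.~Melikhov and L.\,V.~Khanina \cite{MK2}
(see also \cite{MK3}). Let $Q\subset\CC$ be a convex set with nonempty interior which has a
countable neighbourhood basis of convex domains, and let $\omega:=Q\cap\partial Q$ be nonempty.
We write $A(X)$ for the space of germs of analytic functions on $X$. A nonzero functional
$\mu\in A(K)'$, where $K$ is convex and compact, defines the operator
\[
T_\mu\colon A(Q+K)\to A(Q),\qquad (T_\mu f)(\zeta):=\mu\bigl(f(\zeta+\cdot)\bigr).
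\]
The theorem relates the existence of a continuous linear right inverse (CLRI) of a surjective
$T_\mu$ to the boundary behaviour of two conformal maps. It is a criterion for bounded $Q$ and a
sufficient condition for unbounded $Q$. The problem had been treated earlier for convex domains
\cite{Mo92,KM,Mo94}, segments \cite{La}, convex compact sets \cite{MM97} and locally closed convex
sets \cite{MM00}.

The proof in \cite{MK2} rests on the abstract criterion of \cite{MK1}. That paper uses the functor
${\rm Proj}^1$, theorems of Martineau and Krasichkov-Ternovskii, a sequence space model of a
quotient of $A(Q+K)'$, and families of subharmonic functions. These families are linked to
conformal maps through Momm's extremal functions \cite{MoActa,MoCrelle}. The unbounded case also
needs a localization theorem from \cite{Mo92}.

None of these results is used here. We rely only on the textbook facts listed in \S\,2.1 and on
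three observations.
\begin{itemize}
\item A CLRI of $T_\mu$ gives, by a one-line formula, equicontinuous projections of rank one onto
the exponentials in its kernel.
\item The conformal condition yields such projections through a single Laurent coefficient of
$e^{z\chi(s)}$ for each conformal map $\chi$. The same expansion proves the converse, and the
interior and exterior maps are handled together.
\item Such projections give a projection onto $\ker T_\mu$ by a residue formula.
\end{itemize}
Borrowed ideas are credited where they occur. The theorem is stated in \S\,2.5.

\section{From conformal maps to right inverses}

\subsection{Notation and classical facts}

Put $S:=\{|z|=1\}$, $G:=\inte Q$ and $e_z(\zeta):=e^{z\zeta}$. The Laplace transform of a
functional $\nu$ is $\widehat\nu(z):=\nu(e_z)$. For $X\subset\CC$ let
\[
H_X(z):=\sup_{\zeta\in X}\re(z\zeta),\qquad \|f\|_X:=\sup_X|f|,\qquad
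X^\delta:=X+\{|\zeta|\le\delta\}.
\]
The notation $L\Subset X$ means that $L$ is a nonempty \emph{convex} compact subset of $X$.
Constants $C$, $c$ are positive and may change from line to line.

The letters $U$, $V$ always denote convex open neighbourhoods of $Q$. The sets $U+K$ form a
neighbourhood basis of $Q+K$, because $\{\zeta\mid\zeta+K\subset O\}$ is open whenever $O$ is.
Thus $A(Q)={\rm ind}\,A(U)$ and $A(Q+K)={\rm ind}\,A(U+K)$ are Hausdorff (LF)-spaces. By Runge's
theorem a functional on any of these spaces is determined by its Laplace transform.

We call $a\in S$ a \emph{normal} at $w\in\partial Q$ if $\re(aw)=H_Q(a)$. Let $S_\omega$ be the
set of normals at points of $\omega$, and let $S_0:=S\setminus S_\omega$. If $Q$ is unbounded, a
line $l$ \emph{divides} $Q$ if it bounds an open half-plane $\Pi\supset\omega$ for which
$Q(l):=Q\cap\Pi$ is bounded. We put $M:=\overline Q$ for bounded $Q$, and $M:=\overline{Q(l)}$,
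with any fixed dividing line $l$, for unbounded $Q$.

Facts (A) and (B) below are in \cite[Ch.~I]{Le}, and (C) is in \cite[\S\,24]{MV}.

\begin{itemize}
\item[(A)] (P\'olya.) Let $L\Subset\CC$. An entire function $F$ with $|F|\le b\exp H_L$ is the
Laplace transform of a unique functional $\langle F,\cdot\rangle\in A(L)'$, and
$|\langle F,f\rangle|\le C(L,\delta)\,b\,\|f\|_{L^\delta}$ for $f\in A(L^\delta)$.
For an entire $F\ne0$ of exponential type, the indicator
$\limsup_{r\to\infty}r^{-1}\log|F(ra)|$ equals $H_\Delta(a)$ for some $\Delta\Subset\CC$, the
\emph{diagram} of $F$, and $F$ is the transform of a functional on $A(\Delta)$.

\item[(B)] (Minimum modulus.) There is an absolute constant $c$ with the following property. If
$F$ is entire, $F(0)=1$ and $\rho>0$, then $\log|F|\ge-c\log\max_{|t|\le11\rho}|F(t)|$ on some
circle $|t|=r$ with $\rho<r<2\rho$. Also, an entire quotient of two entire functions of
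exponential type is of exponential type.

\item[(C)] A continuous linear surjection between Hausdorff (LF)-spaces is open. A continuous
linear map of a Fr\'echet space into such a space acts continuously into one of its steps.
\end{itemize}

The following properties of $Q$ are known (see \cite[Lemma 2.1]{MK1}). We include the short proof.

\begin{remark}\label{geom}
(i) If $q\in Q$ and $p\in\overline Q$, then $[q,p)\subset Q$.

\noindent (ii) The sets $\omega$ and $S_\omega$ are compact.

\noindent (iii) A supporting line of $\overline Q$ that meets $Q$ meets $\overline Q$ only in
points of $\omega$.
\end{remark}

\begin{proof}
(i): The interval lies in every $U$, and $Q=\bigcap U$.

(ii): Let $(U_k)$ be a neighbourhood basis of $Q$. Suppose that $w_k\in\omega$ have no limit point
in $\omega$, and hence none in $Q$. Choose $\zeta_k\in U_k\setminus Q$ with $|\zeta_k-w_k|<1/k$.
The complement of the closure of $\{\zeta_k\}$ is a neighbourhood of $Q$ containing no $U_k$, a
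contradiction. The set $S_\omega=\{a\in S\mid H_Q(a)\le H_\omega(a)\}$ is closed because $H_Q$ is
lower semicontinuous.

(iii): If the line contains $q\in Q$ and $p\in\overline Q$, then $[q,p)\subset\omega$ by (i), and
$\omega$ is closed.
\end{proof}

\subsection{Laurent coefficients and the boundary behaviour of conformal maps}

\begin{definition}
Let $E$ be a set of one of two kinds.

(a) $E\ne\CC$ is a convex domain. Then $\chi$ maps $\{|s|<1\}$ conformally onto $E$, and the
numbers $x\in[-1,0)$ are called \emph{admissible}.

(b) $E$ is a convex compact set with more than one point. Then $\chi$ maps $\{|s|>1\}$ conformally
onto $\CC\setminus E$ with $\chi(\infty)=\infty$, and the numbers $x\in(0,1]$ are admissible.

Let $E_x$ be the compact set bounded by the curve $\chi(\{|s|=e^x\})$. It is classical that $E_x$
is convex. By the three circles theorem, $H_{E_x}(z)=\max_{|s|=e^x}\re(z\chi(s))$ is convex in
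$x$, and it tends to $H_E(z)$ as $x\to0$. Hence the limit
\[
D_E(z):=\lim_{x\to0}\frac{H_{E_x}(z)-H_E(z)}{x}\in[0,+\infty]
\]
exists. It is positively homogeneous in $z$, and $D_E(0)=0$.
\end{definition}

Since $\log r\sim r-1$ as $r\to1$, on $S$ this is the function $D_E$ of \cite{MK2}, which comes
from \cite{Mo92,MM97}. If $D_E(z)<\infty$, then $H_E(z)<\infty$ and, by convexity,
\begin{equation}\label{tangent}
H_{E_x}(z)\ge H_E(z)+xD_E(z)\qquad\text{for all admissible }x.
\end{equation}
For compact $E$, convexity also gives $D_E(z)\le H_{E_1}(z)-H_E(z)\le C|z|$.

Define entire functions $c_n$ by
\[
e^{z\chi(s)}=\sum_{n\in\mathbb Z}c_n(z)s^n.
\]
For a domain, $c_n=0$ when $n<0$. Cauchy's inequality and its limit as $x\to0$ read
\begin{equation}\label{cauchy}
|c_n(z)|\le\exp\bigl(H_{E_x}(z)-nx\bigr),\qquad |c_n(z)|\le\exp H_E(z).
\end{equation}
The first lemma is an instance of the classical maximal term argument.

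\begin{lemma}\label{peak}
There is $C$ such that for every $t\in\CC$ with $D_E(t)<\infty$ some entire function $\Phi$
satisfies $\Phi(t)=1$ and, for all $z\in\CC$ and all admissible $x$,
\[
\log|\Phi(z)|\le H_{E_x}(z)-H_E(t)-xD_E(t)+C\bigl(1+|t|+D_E(t)\bigr)^{3/4}.
\]
\end{lemma}

\begin{proof}
Put $d:=D_E(t)$ and $m:=m_0+(|t|+d)^{1/3}$, where $m_0$ is large and independent of $t$. Let $\xi$
be the admissible one of the numbers $\pm m^{-2}$, so that $|\xi d|\le m$. Set
\[
\gamma_n:=|c_n(t)|e^{-H_E(t)}\le1,\qquad b_n:=\gamma_ne^{\xi(n-d)}.
\]
Since $\sum|c_n(t)|e^{n\xi}\ge\exp H_{E_\xi}(t)$, inequality \eqref{tangent} gives $\sum b_n\ge1$.

For $|n|>m^4$ we have $b_n\le\exp(m-|n|/m^2)$. If $\xi n<0$, this follows from $\gamma_n\le1$.
If $\xi n>0$, then $\gamma_n=0$ for a domain, while for a compact set \eqref{cauchy} with $x=1$
gives $\gamma_n\le\exp(Cm^3-n)\le e^{-n/2}$. These terms therefore add up to at most
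$2(1+m^2)e^{m-m^2}<1/2$.

Consequently $b_n\ge m^{-5}$ for some $n$ with $|n|\le m^4$. For this $n$,
\[
\log\gamma_n\ge-5\log m-m^2-m,\qquad \xi(n-d)\ge-5\log m.
\]
Multiplying the second inequality by $x/\xi\in(0,m^2]$ gives $-nx\le-xd+5m^2\log m$.
By \eqref{cauchy}, the function $\Phi:=c_n/c_n(t)$ satisfies the required estimate with the error
term $O(m^2\log m)=O(m^{9/4})$.
\end{proof}

The next lemma goes in the opposite direction. Let $E$ be bounded, let $t_k\to\infty$ with
$t_k/|t_k|\to a$, and let $\nu_k\in A(E)'$ satisfy $\nu_k(e_{t_k})=1$. For admissible $x$ we say
that $(\nu_k)$ is \emph{of type} $(x,\beta)$ if there are $C$ and a compact set $L\subset\inte E_x$
such that
\[
|\nu_k(g)|\le C\exp\bigl(\beta|t_k|-H_E(t_k)\bigr)\|g\|_L
\]
for all large $k$ and all $g\in A(E\cup\inte E_x)$.

\begin{lemma}\label{converse}
Let $\kappa>0$. Suppose that $(\nu_k)$ is
\begin{itemize}
\item[(a)] of type $(x_0,-\kappa x_0)$ for some $x_0$, and
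\item[(b)] for each $\eps\in(0,1)$, of type $(x_1,\eps)$ for some $x_1\le\eps$.
\end{itemize}
Then $D_E(a)\le\kappa$ if $E$ is a domain, and $D_E(a)\ge\kappa$ if $E$ is compact.
\end{lemma}

\begin{proof}
Put
\[
\Psi_n(\zeta):=\frac1{2\pi i}\int_{|s|=e^x}\frac{s^n\chi'(s)}{\chi(s)-\zeta}\,ds,
\qquad\zeta\in\inte E_x.
\]
For a domain and $n\ge0$ this is $(\chi^{-1})^n$. For a compact set it is the $n$th Faber
polynomial if $n\ge0$, and $0$ if $n<0$. On a compact set $L\subset\inte E_x$ we have
$\|\Psi_n\|_L\le Ce^{nx}$. Cauchy's formula gives $e_t=\sum_{n\ge0}c_n(t)\Psi_n$ in $A(E)$.
So for $t=t_k$ the numbers $b_n:=|c_n(t)\nu_k(\Psi_n)|$ satisfy $\sum_{n\ge0}b_n\ge1$.

Fix an admissible $x$ and $0<\eps<|x|/2$. By \eqref{cauchy}, hypotheses (a) and (b) give
\[
b_n\le Ce^{x_0(n-\kappa|t|)},\qquad
b_n\le C\exp\bigl(H_{E_x}(t)-H_E(t)-nx+\eps(n+|t|)\bigr),
\]
with $C$ independent of $n$ and of large $k$. Raise the first inequality to the power
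$\theta:=(x-2\eps)/x_0>0$ and multiply by the second:
\[
b_n^{1+\theta}\le Ce^{-\eps n}\exp\bigl(H_{E_x}(t)-H_E(t)-\kappa(x-2\eps)|t|+\eps|t|\bigr).
\]
As $\sum b_n\ge1$, the argument of the last exponential is bounded below uniformly in $k$. Divide
it by $|t|$, let $k\to\infty$, and then let $\eps\to0$. We obtain $H_{E_x}(a)-H_E(a)\ge\kappa x$.
It remains to divide by $x$ and let $x\to0$.
\end{proof}

We shall also need the known behaviour of $D_E$ at a corner (cf.\ \cite{Mo92,KM}).

\begin{lemma}\label{corner}
Let $w\in\overline E$, $a\in S$ and $\alpha>1$. Suppose that
$|\arg(a(w-\zeta))|\le\pi/(2\alpha)$ for all $\zeta\in E\setminus\{w\}$. Then $D_E(a)=\infty$ if
$E$ is a domain, and $D_E(a)=0$ if $E$ is compact.
\end{lemma}

\begin{proof}
We may take $w=0$ and $a=1$, so that $H_E(1)=0$. For a domain, $(-\chi)^\alpha$ has positive real
part, and Harnack's inequality gives $|\chi(s)|^\alpha\ge c(1-|s|)$. Hence
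$H_{E_x}(1)\le-c|x|^{1/\alpha}$.

For a compact set put $\beta:=2-1/\alpha>1$. The function $\log|\chi^{-1}(\xi^\beta)|$ is positive
and harmonic for $\re\xi>0$. By Harnack's inequality it is at least $c\re\xi/|1+\xi|^2$. Thus
$x\ge c|\zeta|^{1/\beta}$ whenever $\zeta\in\partial E_x$ and $\re\zeta>0$. Hence
$H_{E_x}(1)\le Cx^\beta$.
\end{proof}

\subsection{A criterion for special families of entire functions}

Suppose that $\hm$ has infinitely many zeros. Let $\lambda_1,\lambda_2,\dots$ be the distinct
zeros, ordered so that $\tau_j:=|\lambda_j|$ is nondecreasing. Jensen's formula gives
$j=O(\tau_j)$. Let $\cA=A_{\hm}\subset S$ be the set of limit points of $\lambda_j/\tau_j$.

\begin{definition}
Condition (D) means that $D_G$ is bounded on every compact subset of $\cA\cap S_0$, and that
$1/D_M$ is bounded on some neighbourhood of $\cA\cap S_\omega$ in $\cA$.

Condition (F) means that there are entire functions $F_j$ with $F_j(\lambda_j)=1$ such that
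$\forall U$ $\exists V$ $\forall L\Subset V$ $\exists L'\Subset U$ $\exists C$:
\begin{equation}\label{F}
|F_j(z)|\le C\exp\bigl(H_{L'}(z)-H_L(\lambda_j)\bigr),\qquad z\in\CC,\ j\ge1.
\end{equation}
\end{definition}

By (A), condition (F) holds if and only if there are $\nu_j\in A(Q)'$ with
$\nu_j(e_{\lambda_j})=1$ such that, with the same quantifiers,
\begin{equation}\label{Fnu}
|\nu_j(g)|\le Ce^{-H_L(\lambda_j)}\|g\|_{L'},\qquad g\in A(U),\ j\ge1.
\end{equation}

Condition (F) takes the place of the condition on subharmonic families in \cite{Mo94,MK1}. Two
ideas in the next proof come from \cite[Lemma 2.1]{MK2}, which in turn follows \cite{MM00}. One is
to combine an interior and an exterior family. The other is to average with the support function
of a face, for which we use a single support point. The weight $\theta_j$ below lets one formula
serve for all directions and for unbounded $Q$.

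\begin{lemma}\label{crit}
{\rm(D)} implies {\rm(F)}. If $Q$ is bounded, then {\rm(F)} implies {\rm(D)}.
\end{lemma}

\begin{proof}
(D)$\Rightarrow$(F): For $a\in S$ choose $w(a)\in M$ with $\re(aw(a))=H_M(a)$. We have
$\omega\subset M\subset\overline Q$, so compactness and Remark~\ref{geom}\,(iii) show that
\begin{equation}\label{near}
\dist(w(a),\omega)\to0\quad\text{as}\quad\dist(a,S_\omega)\to0.
\end{equation}
The sets $M$ and $\overline Q$ coincide near $\omega$, and a local maximum of a linear function on
a convex set is global. Hence $H_M=H_Q$ near $S_\omega$. By (D) we can fix $\kappa>0$ and an open
set $W\supset S_\omega$ in $S$ such that $H_M=H_Q$ on $W$ and $D_M\ge\kappa$ on $\cA\cap W$.

Choose $a_j\in\cA$ so that $t_j:=\tau_ja_j=\lambda_j+o(\tau_j)$. Put $w_j:=w(a_j)$ and, with
$1/\infty=0$,
\[
\theta_j:=\begin{cases}1/(2+D_G(a_j)),&a_j\in W,\\ 1,&a_j\notin W,\end{cases}
\qquad\eta_j:=\frac{1-\theta_j}2.
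\]
Since $D_G$ is bounded on $\cA\setminus W$, there is $b>0$ with $D_G(\theta_jt_j)\le b\tau_j$ for
all $j$. Lemma~\ref{peak} gives a function $\Phi_j^-$ for the set $G$ and the point $\theta_jt_j$,
and a function $\Phi_j^+$ for the set $M$ and the point $\eta_jt_j$. Define
\[
\Phi_j(z):=\Phi_j^-(\theta_jz)\,\Phi_j^+(\eta_jz)\,e^{\eta_jw_j(z-t_j)}.
\]
Then $\Phi_j(t_j)=1$. For all $x,y\in(0,1]$ and uniformly in $z$,
\begin{equation}\label{product}
\log|\Phi_j(z)|\le H_{N_j(x,y)}(z)-H_Q(t_j)+(by-\eta_j\kappa x)\tau_j+o(\tau_j),
\end{equation}
where $N_j(x,y):=\theta_jG_{-y}+(1-\theta_j)(M_x+w_j)/2$.

Let $U$ be given. The compact set $(M+\omega)/2$ lies in $Q$ by Remark~\ref{geom}\,(i). By
\eqref{near} there are $x$, a set $Y\Subset U$ and an open set $W'$ with
$S_\omega\subset W'\subset W$ such that $(M_x+w(a))/2\subset Y$ for all $a\in W'$. Let $V$ consist
of those $\zeta\in U$ for which
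\[
\re(a\zeta)<H_Q(a)+\kappa x/4\quad(a\in S),\qquad
\re(a\zeta)<H_Q(a)\quad(a\in S\setminus W').
\]
This set is convex and contains $Q$. It is open because $H_Q$ is lower semicontinuous and $a$ runs
through compact sets. For the same reason, given $L\Subset V$, there is $\delta>0$ such that
\[
H_L+2\delta\le H_Q+\kappa x/4\ \text{ on }S,\qquad
H_L+2\delta\le H_Q\ \text{ on }S\setminus W'.
\]
Fix $y\in(0,1]$ with $by\le\delta$, and consider two cases.

If $a_j\in W'$, we use \eqref{product} with these $x$ and $y$. Here $\eta_j\ge1/4$ and
$N_j(x,y)\subset\conv(G_{-y}\cup Y)\Subset U$.

If $a_j\notin W'$, then $\theta_j\ge\theta_*$ for a constant $\theta_*>0$, because $D_G$ is bounded
on $\cA\setminus W'$. The union of the sets $\theta G_{-y}+(1-\theta)M$ over
$\theta\in[\theta_*,1]$ is a compact subset of $G$. So for some small $x'>0$ all the corresponding
sets $N_j(x',y)$ lie in one compact subset of $G$. We use \eqref{product} with $x'$ and $y$, and
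drop the term $-\eta_j\kappa x'$.

In both cases, for one set $L'\Subset U$,
\[
\log|\Phi_j(z)|\le H_{L'}(z)-H_L(t_j)-\delta\tau_j+o(\tau_j).
\]
The functions $H_L$ and $H_{L'}$ are Lipschitz, so $F_j(z):=\Phi_j(z+t_j-\lambda_j)$ satisfies
\eqref{F}.

\medskip
(F)$\Rightarrow$(D): Let $Q$ be bounded and let $\nu_j$ satisfy \eqref{Fnu}. For each $a\in\cA$
considered below we pass to a subsequence with $\lambda_j/\tau_j\to a$.

First take $E=M=\overline Q$. Find $V$ for $U=\inte M_1$, and then $\kappa>0$ such that
$L:=(\conv\omega)^{2\kappa}\subset V$. The set $W:=\{a\in S\mid H_L(a)>H_Q(a)+\kappa\}$ is an open
neighbourhood of $S_\omega$. For $a\in\cA\cap W$ the subsequence is of type $(1,-\kappa)$. It is
also of type $(\eps,\eps)$: take $U=\inte M_\eps$ and $L=\{p\}$, where $p\in Q$ and
$\re(ap)>H_Q(a)-\eps$. By Lemma~\ref{converse}, $D_M\ge\kappa$ on $\cA\cap W$.

Now take $E=G$, and let $\sigma\subset\cA\cap S_0$ be compact. The set $X$ of boundary points with
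a normal in $\sigma$ is compact and misses $\omega$. We have $(X+Q)/2\subset G$. Otherwise a
supporting line through such a midpoint would meet both $X$ and $Q$, contrary to
Remark~\ref{geom}\,(iii). Thus $U:=\{\zeta\mid(X+\zeta)/2\subset G\}$ is a convex open
neighbourhood of $Q$. For $a\in\sigma$ choose $w\in X$ with normal $a$, and define
\[
\widetilde\nu_j(g):=e^{-\lambda_jw}\,\nu_j\Bigl(g\Bigl(\frac{w+\cdot}2\Bigr)\Bigr),\qquad g\in A(G).
\]
Then $\widetilde\nu_j(e_{2\lambda_j})=1$. For $p\in Q$, inequality \eqref{Fnu} with $L=\{p\}$ gives
\[
|\widetilde\nu_j(g)|\le Ce^{-\re(\lambda_j(w+p))}\|g\|_{(X+L')/2}.
\]
So the subsequence, with the points $2\lambda_j$, is of type $(x(p),|w-p|)$, where $x(p)<0$ does
not depend on $a$. One fixed $p$ gives hypothesis (a) of Lemma~\ref{converse} with
$\kappa=\diam Q/|x(p)|$. Points $p$ close to $w$ give hypothesis (b). Hence $D_G\le\kappa$ on
$\sigma$.
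\end{proof}

\subsection{Consequences of surjectivity}

\begin{definition}
A direction $a\in S$ is \emph{regular} if, for every $\eps>0$ and all large $r$, the disc
$|t-ra|<\eps r$ contains a point $t$ with $\log|\hm(t)|>H_K(t)-\eps r$.
\end{definition}

Replacing $\eps$ by $\eps/2$, one sees that the regular directions form a closed set and that it
suffices to test integer values of $r$.

That surjectivity forces regular growth of $\hm$ is a classical phenomenon \cite{Ep}. For the
present sets, statements like those of the next lemma are in \cite[\S\,3]{MK1}. We derive them by
solving $T_\mu f=g$ for a function $g$ with a single pole.

\begin{lemma}\label{surj}
Let $T_\mu$ be surjective.
\begin{itemize}
\item[(i)] Every point of $\partial Q$ has a regular normal.
\item[(ii)] Let $z_j\to\infty$, and let all limit points of $z_j/|z_j|$ be regular. Then there are
open discs $B_j\ni z_j$ of radii $o(|z_j|)$ such that on $\bigcup\partial B_j$ the function $\hm$
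has no zeros and $\log|\hm(t)|\ge H_K(t)-o(|t|)$ as $t\to\infty$.
\item[(iii)] If $\nu\in A(Q+K)'$ and $\widehat\nu/\hm$ is entire, then $\nu=0$ on $\ker T_\mu$.
\item[(iv)] If {\rm(D)} holds, then every $a\in\cA$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
(i): If $w$ is a boundary point nearest to a point $p\in G$, then the closed disc with diameter
$[p,w]$ lies in $G\cup\{w\}$. Such points $w$ are dense in $\partial Q$, and the regular directions
form a closed set. So it suffices to treat such a point $w$. After a translation of $Q$ and a
dilation of the plane, the disc is $\{|\zeta|\le1\}$ and the normal at $w$ is $a=\overline w$. Then
\[
1+\log|z|\le|z|\le H_Q(z),
\]
and both equalities hold together only at $z=a$.

Suppose that $a$ is not regular. Then for some $\eps>0$ and infinitely many integers $n$ we have
$\log|\hm(nz)|\le H_K(nz)-\eps n$ whenever $|z-a|<\eps$. Let $v(z):=1+\log|z|-\eps$ in this disc
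and $v(z):=1+\log|z|$ elsewhere. The function $v$ is upper semicontinuous, and $v<H_Q$ everywhere.
Hence $v\le H_L-2\eta$ for some $L\Subset G$ and $\eta>0$. Indeed, for large $|z|$ it is enough
that $L\supset\{|\zeta|\le1/2\}$. On the remaining disc we use compactness and $H_L\uparrow H_Q$
as $L\uparrow G$.

Choose $\delta>0$ with $L^{2\delta}\subset G$. Since $n!\ge(n/e)^n$, for the integers $n$ above
\[
\bigl|\hm(t)\,t^n/n!\bigr|\le C\exp\bigl(H_K(t)+\delta|t|+nv(t/n)\bigr)
\le Ce^{-2\eta n}\exp H_{L^\delta+K}(t).
\]
The function $\hm(t)t^n$ is the transform of $f\mapsto(T_\mu f)^{(n)}(0)$. By (A), for these $n$
the $n$th Taylor coefficient at $0$ of any function $T_\mu f$ is $O(e^{-2\eta n})$. But
$1/(e^\eta w-\zeta)$ belongs to $A(Q)$, and its $n$th coefficient has modulus $e^{-\eta(n+1)}$.
This contradicts surjectivity.

(ii): By regularity and the compactness of the set of limit directions, there are points
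$t_j=z_j+o(|z_j|)$ with $\hm(t_j)\ne0$ and $\log|\hm(t_j)|\ge H_K(t_j)-o(|z_j|)$. Put
$\rho_j:=|t_j-z_j|+1$. Since $\log|\hm(t)|\le H_K(t)+o(|t|)$, we have
$\log|\hm(t_j+t)/\hm(t_j)|\le o(|z_j|)$ for $|t|\le11\rho_j$. Now (B) gives a suitable disc $B_j$
with centre $t_j$ and radius between $\rho_j$ and $2\rho_j$.

(iii): Let $\nu\ne0$. By (B), $F:=\widehat\nu/\hm$ is of exponential type. Let $\Delta$ and
$\Delta'$ be the diagrams of $F$ and $\widehat\nu$. The set $\Delta'$ lies in every $U+K$, and
hence in $Q+K$. For regular $a$, apply (ii) to $z_j=r_ja$ with arbitrary $r_j\to\infty$. The
maximum principle in $B_j$ gives
\[
H_\Delta(a)\le H_{\Delta'}(a)-H_K(a)\le\re(aq)\quad\text{for some }q=q(a)\in Q.
\]
Suppose that $\zeta\in\Delta\setminus Q$. Take $p\in G$, the boundary point $w$ on $(p,\zeta]$, and
a regular normal $a$ at $w$. Then $H_Q(a)=\re(aw)\le\re(a\zeta)\le\re(aq)\le H_Q(a)$. So $\zeta=w$,
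and $\zeta$ and $q$ lie on one supporting line. This contradicts Remark~\ref{geom}\,(iii).
Thus $\Delta\subset Q$. Finally $\nu(f)=\langle F,T_\mu f\rangle$, because both sides have the same
Laplace transform.

(iv): Rotate the plane so that $a=1$. Either $a\in S_\omega$ or $D_G(a)<\infty$, so
$H_Q(1)<\infty$. The function $\rho(y):=\sup\{x\mid x+iy\in G\}$ is concave on an open interval,
and its supremum is $H_Q(1)$. Where $\rho'(y)$ exists, the point $\rho(y)+iy$ has only one normal,
and this normal is regular by (i).

Suppose that $a$ is not regular. Then nearby directions are not regular either, so
$|\rho'|\ge\delta>0$ wherever $\rho'$ exists. By concavity there is a finite $y_0$ such that
$w:=H_Q(1)+iy_0\in\overline Q$ and $\rho(y)\le H_Q(1)-\delta|y-y_0|$. If $a\in S_0$,
Lemma~\ref{corner} gives $D_G(a)=\infty$. If $a\in S_\omega$, then $w\in\omega\subset M$ and
Lemma~\ref{corner} gives $D_M(a)=0$. Both conclusions contradict (D).
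\end{proof}

\subsection{The main result}

\begin{theorem}[Melikhov and Khanina \cite{MK2}]
Let $Q$, $K$ and $\mu$ be as in \S\,1, and let $T_\mu\colon A(Q+K)\to A(Q)$ be surjective.

\noindent{\rm(I)} If $\hm$ has finitely many zeros or none, then $T_\mu$ has a CLRI.

\noindent{\rm(II)} Let $\hm$ have infinitely many zeros. For bounded $Q$ the following are
equivalent:
\begin{itemize}
\item[(i)] $T_\mu$ has a CLRI.
\item[(ii)] $D_{\inte Q}$ is bounded on every compact subset of $A_{\hm}\cap S_0$, and
$1/D_{\overline Q}$ is bounded on some neighbourhood of $A_{\hm}\cap S_\omega$ in $A_{\hm}$.
\end{itemize}
For unbounded $Q$ and any line $l$ dividing $Q$, statement {\rm(i)} follows from
\begin{itemize}
\item[(iii)] Condition {\rm(ii)} holds with $\overline{Q(l)}$ in place of $\overline Q$.
\end{itemize}
\end{theorem}

\begin{proof}
By (C), $T_\mu$ is open. So every continuous projection $P$ onto $\ker T_\mu$ defines a CLRI,
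namely $T_\mu f\mapsto f-Pf$.

(I): Here $\hm(z)=e^{kz}p(z)$ with $k\in K$ and a polynomial $p$, and
$T_\mu f=p(d/d\zeta)f(\cdot+k)$. The kernel has finite dimension, so $P$ exists by the
Hahn--Banach theorem.

(II): Conditions (ii) and (iii) are the two cases of (D).

\medskip
(i)$\Rightarrow$(ii): By Lemma~\ref{crit} it suffices to prove (F). Let $R$ be a CLRI. Define
$\mu_j\in A(K)'$ by $\widehat{\mu_j}(z)=\hm(z)/(z-\lambda_j)$. The maximum principle gives
$|\widehat{\mu_j}(z)|\le\max_{|t-z|\le2}|\hm(t)|$. By (A), the operators
$T_{\mu_j}\colon A(V+K)\to A(V)$ are therefore equicontinuous for every $V$.

We have $(d/d\zeta-\lambda_j)T_{\mu_j}=T_\mu$. So $d/d\zeta-\lambda_j$ annihilates the left side of
\[
g-T_{\mu_j}R(g'-\lambda_jg)=\nu_j(g)\,e_{\lambda_j},\qquad g\in A(Q),
\]
and this formula defines a linear functional $\nu_j$ with $\nu_j(e_{\lambda_j})=1$.

Given $U$, fact (C) provides $V\subset U$ such that $R\colon A(U)\to A(V+K)$ is continuous. For
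$L\Subset V$ choose $\delta>0$ with $L^\delta\subset V$. Taking the supremum over $L^\delta$ in
the formula, we find $L'\Subset U$ and $C$ such that
\[
|\nu_j(g)|\,e^{H_L(\lambda_j)+\delta\tau_j}\le C(1+\tau_j)\|g\|_{L'},\qquad g\in A(U),\ j\ge1.
\]
This implies \eqref{Fnu}.

\medskip
(ii) or (iii)$\Rightarrow$(i): We group the zeros as is usual in interpolation theory \cite{BT},
and use residues in the manner of Leont'ev's expansions \cite{Leo}. Lemma~\ref{crit} gives
functions $F_j$ as in (F). Parts (iv) and (ii) of Lemma~\ref{surj} give discs $B_j\ni\lambda_j$.
Put $\Omega_j:=B_j\setminus\bigcup_{i<j}\overline{B_i}$. Each zero of $\hm$ lies in exactly one
$\Omega_j$. The boundary of $\Omega_j$ consists of arcs of $\partial B_1,\dots,\partial B_j$, so its
length is $O(\tau_j^2)$. On this boundary
\begin{equation}\label{contour}
|t-\lambda_j|=o(\tau_j),\qquad\log|\hm(t)|\ge H_K(t)-o(\tau_j).
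\end{equation}

Summing over the zeros $\lambda$ of $\hm$ in $\Omega_j$, define
\[
p_j(z,w):=\hm(z)\sum_{\lambda}\Res_{t=\lambda}
\frac{e^{tw}F_j(z-t+\lambda_j)}{\hm(t)\,(z-t)}.
\]
The factor $\hm(z)$ cancels the poles at $z=\lambda$, so $p_j$ is entire. As a function of $w$ it
lies in the finite-dimensional space $X_j\subset\ker T_\mu$ spanned by the functions
$w^ke^{\lambda w}$, where $\lambda\in\Omega_j$ and $k$ is less than the multiplicity of $\lambda$.
Since $F_j(\lambda_j)=1$, the residue theorem gives, for $z\notin\partial\Omega_j$,
\begin{equation}\label{res}
p_j(z,w)=\mathbf 1_{\Omega_j}(z)\,e^{zw}+\frac{\hm(z)}{2\pi i}\int_{\partial\Omega_j}
\frac{e^{tw}F_j(z-t+\lambda_j)}{\hm(t)\,(z-t)}\,dt.
\end{equation}

Given $U$, take $V$ from (F). Let $L\Subset V$, choose $\delta>0$ with $L^{2\delta}\subset V$, and
apply \eqref{F} to $L^{2\delta}$. For $w\in L+K$ and $t\in\partial\Omega_j$, \eqref{contour} gives
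$|e^{tw}/\hm(t)|\le\exp(H_L(\lambda_j)+o(\tau_j))$. Hence for $\dist(z,B_j)\ge1$
\[
|p_j(z,w)|\le|\hm(z)|\exp\bigl(H_{L'}(z)-2\delta\tau_j+o(\tau_j)\bigr).
\]
Enlarge $L'$ slightly to $L''\Subset U$, so that $|\hm|\exp H_{L'}\le C\exp H_{L''+K}$. The
remaining points $z$ fill a disc of radius $o(\tau_j)$, in which we use the maximum principle.
Thus
\[
|p_j(z,w)|\le Ce^{-\delta\tau_j}\exp H_{L''+K}(z),\qquad z\in\CC,\ w\in L+K,\ j\ge1.
\]

Put $(P_jf)(w):=\langle p_j(\cdot,w),f\rangle$. We have $\sum e^{-\delta\tau_j}<\infty$, and every
compact subset of $V+K$ lies in some $L+K$. By (A), the series $P:=\sum P_j$ converges to a
continuous operator $A(U+K)\to A(V+K)$. As $U$ is arbitrary, $P$ is a continuous operator on
$A(Q+K)$.

Interpolation in $X_j$ gives a finite expansion $p_j(z,w)=\sum_ip_j(z,w_i)\ell_i(w)$ with
$w_i\in G+K$ and $\ell_i\in X_j$. So $P_jf\in X_j$, and therefore $T_\mu P=0$.

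For $w\in Q+K$ the functional $f\mapsto f(w)-(Pf)(w)$ has the transform $e^{zw}-\sum_jp_j(z,w)$,
where the series converges locally uniformly in $z$. By \eqref{res} this transform vanishes at
each zero of $\hm$ with at least the same multiplicity. By Lemma~\ref{surj}\,(iii), $Pf=f$ for
$f\in\ker T_\mu$. Thus $P$ is a projection onto $\ker T_\mu$.
\end{proof}

\begin{remark}
In \cite{MK2} surjectivity is not listed among the hypotheses of part (I), but is asserted in its
proof. It does hold when $K$ is the diagram $\{k\}$ of $\hm(z)=e^{kz}p(z)$, since $p(d/d\zeta)$ is
surjective on every $A(U)$. For larger $K$ it can fail: if $Q=K=\{|\zeta|\le1\}$ and
$\mu(f)=f(0)$, then $T_\mu$ is the restriction from the disc of radius $2$. An operator with a
right inverse is surjective, so the formulation above covers every case in which the conclusion
of (I) is true.
\end{remark}

\end{document}
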